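# First-Order Uniformisation of Regular Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular relation assigns to each input word a set of admissible outputs of the same length. An admissible output can always be chosen in monadic second-order logic, but not always in first-order logic. We prove that it is decidable, over finite and infinite words, whether the choice can be made in first-order logic, that is, by an aperiodic transformation. When it can, we construct such a transformation. This extends the decidability theorems of Schützenberger and Henckell from membership and separation to synthesis. For total relations on finite words given by deterministic automata, the problem is EXPSPACE-complete. It remains decidable for nondeterministic MSO transductions under origin semantics. It becomes undecidable if origins are dropped, and also if one only asks that the graph of the choice function be star-free.

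## 1 Introduction

The theorems of Schützenberger [18] and of McNaughton and Papert [14] identify the first-order (FO) languages with the star-free and the aperiodic ones. They also give an algorithm that tests whether a regular language is first-order. Henckell [9] went further: one can decide whether two regular languages are separated by a first-order language.

A similar correspondence holds for transformations of words. MSO transductions are the functions of deterministic two-way transducers [6], and FO transductions are those of aperiodic ones [4]. Dartois, Gastin and Krishna [5] showed that the latter are described by SD-regular transducer expressions (SDRTEs). Their paper closes with the problem of recognising aperiodic transformations. Algorithms for this were known for one-way transducers [7] and, under origin semantics, for two-way transducers [2].

These algorithms start from a function. A specification usually allows several outputs for one input, and the question is then whether *some* implementation is aperiodic. It is not enough to choose an implementation and test it.

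For example, suppose that in a word over $\{a,b\}$ we must mark an even number of positions, including every $a$ that is followed by $b$. The lexicographically least solution counts modulo two, so it is not first-order. Marking both letters of each factor $ab$ is a first-order solution. If instead every $a$ must be marked, no first-order solution works on all the words $a^nb$.

**Our Contributions.** We solve the first-order synthesis problem for regular relations, in the setting where the implementation may inspect its whole input.

**Theorem 1.** *Given a regular relation on finite or infinite words, one can decide whether it is uniformised by an FO relabelling, and construct one if so. For a relation on finite words with domain $A^+$, given by a deterministic automaton, the problem is EXPSPACE-complete.*

**The criterion.** To a set of input words we attach the *family* of all sets of outcomes that an implementation can guarantee on it. Families can be multiplied. They also carry an operation $\sharp$, which expresses that a first-order implementation must eventually repeat its behaviour on a repeated factor. We prove that an implementation exists exactly when no family generated by these operations excludes success (Theorem 8).

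**Two-way transformations.** The theorem extends to specifications that copy and reorder their input.

**Theorem 2.** *(1) Given a nondeterministic MSO transduction, one can decide whether an FO transduction uniformises it with origins. If so, one can construct an aperiodic two-way transducer and an SDRTE for the uniformiser. (2) Without origins, the problem is undecidable, already for nondeterministic one-way transducers.*

**Star-free graphs.** The question has a second reading, in which the logic only has to check the chosen output. For the two-variable fragment of FO, this version is decidable [13]. For full FO it is not.

**Theorem 3.** *It is undecidable whether a regular relation on finite words has a uniformisation whose graph is star-free.*

**Related Work.** To our knowledge, none of these three problems had been settled. Theorem 1 contains first-order separation, due to Henckell [9] for finite words and to Place and Zeitoun [16] for infinite words. Theorem 2(1) extends Bojańczyk's result [2] from functions to relations. Lhote, Michielini and Skrzypczak [12, 13] study uniformisations with definable graphs. Rabinovich and Thomas [17] construct first-order strategies for games whose winning condition is already first-order.

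The induction in Section 4.2 follows the scheme of Wilke [21], as adapted to separation in [16]. The new ingredients are the algebra of families and its treatment of the group case. On matrices, our operation $\sharp$ resembles the stabilisation of Leung [11] and Simon [19], and we bound its nesting as in Kirsten [10]. Theorem 2(2) is in the spirit of the undecidability of sequential uniformisation [3]. The idea behind Theorem 3 was suggested by the undecidability of regular colourings of automatic graphs [1].

**Structure of the paper.** Section 2 fixes notation. Section 3 states the criterion, Section 4 proves it, and Section 5 determines its complexity. Sections 6 and 7 prove Theorems 2 and 3.

## 2 Preliminaries

### 2.1 Words and first-order logic

Alphabets are finite and nonempty, and $A^\infty=A^+\cup A^\omega$. FO formulas use the order on positions and the letter predicates. FO languages are closed under Boolean operations and concatenation, and a formula can be relativised to an interval.

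Write $u\equiv_k v$ if $u$ and $v$ satisfy the same sentences of quantifier rank $k$. We use three standard facts [15].

- **(F1)** $\equiv_k$ is compatible with finite and infinite concatenation.
- **(F2)** $u^m\equiv_k u^n$ for every finite word $u$ and all $m,n\ge 2^k$.
- **(F3)** Whether a formula $\varphi(x)$ of rank $k$ holds at a position depends only on the letter there and on the $\equiv_k$-classes of the prefix before it and the suffix after it.

### 2.2 Relations and relabellings

A *regular relation* is a regular language $R\subseteq(A\times B)^\infty$, viewed as a set of pairs $(u,v)$ of words of equal length. Its domain $\mathrm{dom}(R)$ is its projection to $A^\infty$.

An *FO relabelling* is a length-preserving function $f\colon A^\infty\to B^\infty$ such that, for each $b\in B$, an FO formula $\varphi_b(x)$ over the input defines the positions that receive the letter $b$. It *uniformises* $R$ if $(u,f(u))\in R$ for all $u\in\mathrm{dom}(R)$.

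If the uniformiser is required to have exactly the domain of $R$, one tests in addition that $\mathrm{dom}(R)$ is first-order, which is decidable [15].

Adding to $R$ all pairs $(u,v)$ with $u\notin\mathrm{dom}(R)$ preserves regularity and does not change the uniformisers. In Sections 3 and 4 we therefore assume $\mathrm{dom}(R)=A^\infty$.

One can compute a morphism $\beta$ from $(A\times B)^\infty$ to a finite $\omega$-semigroup $(S,S_\omega)$, and a set $P\subseteq S\uplus S_\omega$, with $R=\beta^{-1}(P)$ [15]. Here $S$ is a semigroup holding the values of finite words, $S_\omega$ holds the values of infinite words, and mixed and infinite products are associative.

Subsets are multiplied elementwise. For nonempty $X\subseteq S$, let $X^+$ be the subsemigroup generated by $X$, and let $X^\omega$ be the set of infinite products of elements of $X$. By Ramsey's theorem,
$$X^\omega=(X^+)^\omega=\{se^\omega\mid s,e\in X^+\},$$
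so this set is computable.

## 3 A saturation criterion

A *family* is a nonempty collection of nonempty subsets of $S$ that is closed under taking supersets. An *$\omega$-family* is defined in the same way over $S_\omega$. We write ${\uparrow}$ for closure under supersets. Informally, $X\in F$ means that the outcome can be forced to lie in $X$.

**Definition 4.** For a family $F$ and a family or $\omega$-family $G$, let
$$FG={\uparrow}\{XY\mid X\in F,\ Y\in G\}.$$
With $F^+=\bigcup_{k\ge1}F^k$, let
$$F^\sharp={\uparrow}\{UZV\mid U,V\in F^+,\ Z\in F,\ ZZ\subseteq Z\},$$
$$F^\omega={\uparrow}\{UZ^\omega\mid U\in F^+,\ Z\in F,\ ZZ\subseteq Z\}.$$

The product is associative and monotone for inclusion. The last two collections are nonempty because $S\in F$.

**Example 5.** Let $S=\mathbb Z/2$ record the parity of the number of marks. A letter $a$ that must be marked has the family $F_a={\uparrow}\{\{1\}\}$. A letter $b$ that may or may not be marked has $F_b={\uparrow}\{\{0\},\{1\}\}$.

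The only subsemigroup in $F_a$ is $S$. Hence $F_a^\sharp F_b=\{S\}$: after a long block of $a$'s, the parity cannot be repaired. In contrast, $(F_aF_b)^\sharp=F_b$: on the words $(ab)^n$, either parity can be guaranteed.

**Lemma 6.** *For every family $F$:*

1. *$FF^\sharp=F^\sharp=F^\sharp F$;*
2. *$F^\sharp\subseteq F^k$ for all sufficiently large $k$.*

*Proof.* Take $U,Z,V$ as in the definition of $F^\sharp$. Say $U\supseteq X_1\cdots X_p$ with each $X_i\in F$, and $V\in F^q$.

We have $FF^\sharp\subseteq F^\sharp$ because $FF^+\subseteq F^+$. Conversely,
$$UZV\supseteq X_1\,(X_2\cdots X_pZ)\,Z\,V\in FF^\sharp.$$
The other equality in (1) is symmetric.

For (2), we have $UZV\supseteq UZ^jV\in F^{p+j+q}$ for every $j\ge1$, and $F^\sharp$ has finitely many members. ∎

**Definition 7.** A *weighted alphabet* is an alphabet $C$ with a family $F_c$ for each letter $c$. Its *saturation* $\mathrm{Sat}(C)$ is the least set of families that contains every $F_c$ and is closed under product and $\sharp$. We also set
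$$\mathrm{Sat}_\omega(C)=\{G^\omega,\ FG^\omega\mid F,G\in\mathrm{Sat}(C)\}.$$

We weight the input alphabet by
$$F_a={\uparrow}\{\{\beta(a,b)\}\mid b\in B\}.$$

**Theorem 8.** *The relation $R$ is uniformised by an FO relabelling if and only if every element of $\mathrm{Sat}(A)\cup\mathrm{Sat}_\omega(A)$ has a member included in $P$.*

There are finitely many families and all the operations are computable. So this condition is decidable.

## 4 The equivalence of uniformisability and the criterion

### 4.1 From relabellings to the criterion

**Proposition 9.** *If an FO relabelling $f$ uniformises $R$, then the condition of Theorem 8 holds.*

*Proof.* Let $k$ bound the ranks of the formulas defining $f$. Write $\equiv$ for $\equiv_k$ and put $m=2^k$.

For $l\in A^*$, $u\in A^+$ and $r\in A^*\cup A^\omega$, let $v$ be the factor of $f(lur)$ at the positions of $u$, and put
$$\mathrm{out}(l,u,r)=\beta(u,v).$$
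We use the same notation when $u$ is infinite, in which case $r$ is empty. By (F1) and (F3), this value depends on $l$ and $r$ only through their $\equiv$-classes.

Let $K$ be a nonempty set of pairwise equivalent words, all finite or all infinite. Say that $K$ *witnesses* $F$ if the set $\mathrm{out}(l,K,r)$ belongs to $F$ for all $l$ and $r$. We show that every element of $\mathrm{Sat}(A)\cup\mathrm{Sat}_\omega(A)$ has a witness.

*Letters.* The set $\{a\}$ witnesses $F_a$.

*Products.* Let $K\subseteq A^+$ witness $F$ and let $K'$ witness $G$. Pick $u\in K$ and $u'\in K'$. The words of $KK'$ are pairwise equivalent, and
$$\mathrm{out}(l,KK',r)=\mathrm{out}(l,K,u'r)\cdot\mathrm{out}(lu,K',r)\in FG.$$

*The operation $\sharp$.* Let $K$ witness $F$ and pick $u\in K$. By (F1) and (F2), the words of $K'=\bigcup_{n>2m}K^n$ are pairwise equivalent.

Consider a product of $n>2m$ factors from $K$, placed between $l$ and $r$. The left and right contexts of its $i$th factor are equivalent to
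$$l\,u^{\min(i-1,m)}\qquad\text{and}\qquad u^{\min(n-i,m)}\,r.$$
These classes do not depend on which words of $K$ were chosen.

The values of the first $m$ factors therefore range over a set $U\in F^m$ that is independent of $n$. Likewise, the last $m$ factors give a set $V\in F^m$. Each remaining factor independently contributes an arbitrary element of
$$X=\mathrm{out}(lu^m,K,u^mr)\in F.$$
Thus $\mathrm{out}(l,K',r)=UX^+V$. Since $X^+$ is a subsemigroup belonging to $F$, this set is in $F^\sharp$.

*Infinite powers.* All words of $K^\omega$ are equivalent to $u^\omega$. The same argument gives $\mathrm{out}(l,K^\omega,\varepsilon)=UX^\omega$, with $U\in F^m$ and $X=\mathrm{out}(lu^m,K,u^\omega)\in F$. This set is in $F^\omega$.

Finally, suppose $K$ witnesses $F$. Then $\mathrm{out}(\varepsilon,K,\varepsilon)$ is a member of $F$, and it is included in $P$ because $f$ uniformises $R$. ∎

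### 4.2 From the criterion to relabellings

The induction changes the alphabet, so we work over an arbitrary weighted alphabet $C$.

**Definition 10.** A *plan* for a word $c_1c_2\cdots\in C^\infty$ chooses a set $X_i\in F_{c_i}$ at each position. Its *value* is the set $X_1X_2\cdots$. An *FO plan* on a language chooses a plan for each of its words by means of FO formulas $\varphi_X(x)$, one for each $X\subseteq S$.

A language $L\subseteq C^+$ *guarantees* a family $F$ if, for every $Y\in F$, some FO plan has its value included in $Y$ on every word of $L$. The definition for $L\subseteq C^\omega$ and $\omega$-families is the same.

A language is *covered* if it is a finite union of FO languages, each of which guarantees an element of $\mathrm{Sat}(C)\cup\mathrm{Sat}_\omega(C)$.

A guarantee passes to sublanguages, so the union can always be made disjoint. A single finite word $c_1\cdots c_n$ guarantees $F_{c_1}\cdots F_{c_n}$.

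**Lemma 11.** *If FO languages $L\subseteq C^+$ and $L'$ guarantee $F$ and $G$, then $LL'$ guarantees $FG$. Hence concatenations of covered languages are covered.*

*Proof.* Given $Y\in FG$, choose $X\in F$ and $X'\in G$ with $XX'\subseteq Y$. In a word of $LL'$, the leftmost cut with prefix in $L$ and suffix in $L'$ is FO-definable. Use the plan for $X$ before this cut and the plan for $X'$ after it. ∎

**Lemma 12.** *For a letter $c$, the language $c^+$ is a finite union of FO languages, each guaranteeing $F_c^\sharp$ or a power of $F_c$. The language $\{c^\omega\}$ guarantees $F_c^\omega$.*

*Proof.* For each $Y\in F_c^\sharp$, fix sets in $F_c$ such that
$$X_1\cdots X_p\,Z\,X'_1\cdots X'_q\subseteq Y\qquad\text{and}\qquad ZZ\subseteq Z.$$
On $c^n$ with $n>p+q$, choose the $X_i$ at the first $p$ positions, the $X'_i$ at the last $q$ positions, and $Z$ elsewhere. This is an FO plan with value included in $Y$.

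There are finitely many $Y$. So, for some $n_0$, the language $\{c^n\mid n>n_0\}$ guarantees $F_c^\sharp$. Treat the shorter words one by one.

On $c^\omega$, choose $X_1,\ldots,X_p$ and then $Z$ forever. ∎

**Proposition 13.** *For every weighted alphabet $C$, the language $C^\infty$ is covered.*

*Proof.* Let $T=\mathrm{Sat}(C)$. We argue by lexicographic induction on $(|T|,|C|)$. Lemma 12 handles $|C|=1$, so assume $|C|\ge2$.

**Case 1: $F_cT\ne T$ for some letter $c$.** Put $C'=C\setminus\{c\}$. Since $\mathrm{Sat}(C')\subseteq T$, induction shows that $C'^+$ and $C'^\omega$ are covered. So are $c^+$ and $\{c^\omega\}$, by Lemma 12.

Call the words of $D=c^+C'^+$ *blocks*. By Lemmas 11 and 12, $D$ has a finite partition into FO languages $L_d$, each guaranteeing a family
$$F_d=FG,\qquad\text{where $F$ is $F_c^\sharp$ or a power of $F_c$, and }G\in T.$$
By Lemma 6(1), each $F_d$ belongs to $F_cT$.

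Regard the indices $d$, with these families, as a new weighted alphabet $\widetilde C$. The set $F_cT$ is closed under product. It is also closed under $\sharp$, because $H^\sharp=HH^\sharp$. Therefore
$$\mathrm{Sat}(\widetilde C)\subseteq F_cT\subsetneq T,$$
and by induction $\widetilde C^\infty$ is covered.

We transfer this cover to $D^+\cup D^\omega$. Each such word has a unique factorisation into blocks, whose internal boundaries lie between a letter of $C'$ and a following $c$. These boundaries and the index of each block are FO-definable. Hence every FO formula about the sequence of indices translates into an FO formula over $C$.

Suppose an FO language $M$ over $\widetilde C$ guarantees $H$. The set of words whose index sequence lies in $M$ is then first-order, and it guarantees $H$ as well. To see this, take $Y\in H$. The plan over $\widetilde C$ assigns a set $X\in F_d$ to each block of index $d$. Inside that block, use the FO plan of $L_d$ for $X$. The combined plan is first-order, and by associativity its value is included in $Y$. Thus $D^+$ and $D^\omega$ are covered.

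Every word of $C^\infty$ is a concatenation of at most four factors taken from
$$c^+,\quad C'^+,\quad D^+,\quad \{c^\omega\},\quad C'^\omega,\quad D^\omega,$$
of which only the last may be infinite. Lemma 11 concludes this case.

**Case 2: $TF_c\ne T$ for some letter $c$.** Use the blocks $D=C'^+c^+$. Their families belong to $TF_c$, which is closed under product and, since $H^\sharp=H^\sharp H$, under $\sharp$. The rest of the argument is that of Case 1.

**Case 3: $F_cT=T=TF_c$ for every letter $c$.** Let $\mathcal G\subseteq T$ be the semigroup generated by the families $F_c$. Multiplication on either side by an element of $\mathcal G$ permutes $T$. Hence $\mathcal G$ is finite and cancellative, so it is a group. Let $I$ be its identity.

The powers of any $G\in\mathcal G$ take each of the values $G$ and $I$ infinitely often. Lemma 6(2) therefore gives
$$G^\sharp\subseteq G\qquad\text{and}\qquad G^\sharp\subseteq I.$$
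Enumerate $\mathcal G=\{G_1,\ldots,G_n\}$ and put
$$H=G_1^\sharp\cdots G_n^\sharp\in T.$$
By monotonicity, $H\subseteq I\cdots I\,G_i\,I\cdots I=G_i$ for every $i$. It follows that $H^j\subseteq G_iI^{j-1}=G_i$ for all $j\ge1$. In particular,
$$H^+\subseteq F_c\qquad\text{for every }c\in C.\tag{1}$$

Let $Y\in H^\sharp$. Then $Y\supseteq UZV$ with $U,V\in H^+$, $Z\in H$ and $ZZ\subseteq Z$. By (1), each of $U$, $Z$ and $V$ may be chosen at any position of any word.

On a finite word of length at least three, choose $U$ at the first position, $V$ at the last, and $Z$ elsewhere. The value is included in $Y$. So these words guarantee $H^\sharp$.

Similarly, choosing $U$ and then $Z$ forever shows that $C^\omega$ guarantees $H^\omega$. The finitely many words of length one or two are treated individually. ∎

*Proof of Theorem 8.* Necessity is Proposition 9.

Conversely, assume the condition. By Proposition 13, partition $A^\infty$ into finitely many FO languages, each guaranteeing an element of $\mathrm{Sat}(A)\cup\mathrm{Sat}_\omega(A)$. On each part, take the FO plan for a member included in $P$. These plans combine into a single FO plan on $A^\infty$.

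At a position with letter $a$ and chosen set $X\in F_a$, output the least $b$, in a fixed order, with $\beta(a,b)\in X$. Such a letter exists by the definition of $F_a$. This defines an FO relabelling $f$. The element $\beta(u,f(u))$ lies in the value of the plan, hence in $P$. ∎

Every step of the construction is effective, which proves the first assertion of Theorem 1.

**Corollary 14.** *The following problems are decidable.*

1. *Given disjoint regular languages $L_0,L_1\subseteq A^\infty$, does an FO language separate them? (This recovers [9, 16].)*
2. *Given regular languages $L\subseteq A^+$ and $K\subseteq\Gamma^*$, is there an FO relabelling, with finitely many words of $\Gamma^*$ as output letters, such that $u\in L$ exactly when the concatenated output lies in $K$?*

*Proof.* For (1), relate each word of $L_i$ to the outputs that begin with $i$.

For (2), let $\eta$ be the syntactic morphism of $K$. An output word matters only through its image under $\eta$, so take $B=\eta(\Gamma^*)$. Relate $u$ to $m_1\cdots m_{|u|}$ when $u\in L$ is equivalent to $m_1\cdots m_{|u|}\in\eta(K)$. If this relation has domain $A^+$, apply Theorem 1. Otherwise the answer is negative. ∎

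## 5 Complexity

Let $R$ be a relation on finite words with domain $A^+$. Suppose it is recognised by a complete deterministic automaton with states $Q$, initial state $q_0$ and final states $Q_f$. Take its transition semigroup as $S$. Infinite inputs are unconstrained, so only $\mathrm{Sat}(A)$ matters in Theorem 8.

### 5.1 Upper bound

Put $d=2^{|Q|}$. To a family $F$ associate the $d\times d$ Boolean matrix
$$\mu(F)(K,K')=1\iff K\cdot X\subseteq K'\text{ for some }X\in F,$$
where $K,K'\subseteq Q$. Then $\mu(FG)=\mu(F)\mu(G)$. Moreover, $F$ has a member included in $P$ exactly when $\mu(F)(\{q_0\},Q_f)=1$.

View a Boolean matrix $x$ as a graph. Define $x^\sharp(p,q)=1$ if there are nonempty paths from $p$ to $r$ and from $r$ to $q$, for some vertex $r$ with $x(r,r)=1$. This matrix is idempotent.

We have $\mu(F^\sharp)=\mu(F)^\sharp$. Indeed, if $KUZV\subseteq K'$, then $K_1=KUZ$ is a suitable looping vertex. Conversely, if $K_1X\subseteq K_1$ with $X\in F$, then the subsemigroup $Z=X^+$ belongs to $F$ and satisfies $K_1Z\subseteq K_1$.

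So it suffices to search the closure of the matrices $\mu(F_a)$ under product and $\sharp$.

**Lemma 15.** *Every matrix in this closure is given by a term with at most $d$ nested occurrences of $\sharp$.*

*Proof.* Let $e$ be an idempotent matrix. The relation $e(p,q)=e(q,p)=1$ is an equivalence on the looping vertices of $e$. Let $\mathrm{cl}(e)$ be its number of classes. Every edge of $e$ factors through a looping vertex, because $e=e^{d+2}$ and a path of that length repeats an inner vertex.

*If $e'=zez'$ is idempotent, then $\mathrm{cl}(e')\le\mathrm{cl}(e)$.* Pick a vertex $p$ in each class of $e'$. Its loop factors through a looping vertex of $e$. If two such vertices $p,p'$ factor through the same class of $e$, then $e'(p,p')=e'(p',p)=1$. This gives an injection between the classes.

*If $e$ is the idempotent power of $x$ and $x^\sharp\ne e$, then $\mathrm{cl}(x^\sharp)<\mathrm{cl}(e)$.* A path through a loop can be padded to any large length, so $x^\sharp\subseteq e$. If every class of $e$ contained a looping vertex of $x$, every edge of $e$ would factor through one, and we would have $e=x^\sharp$. So some class contains none. On the other hand, every class of $x^\sharp$ contains a looping vertex of $x$, and two such vertices that are equivalent for $e$ are equivalent for $x^\sharp$. The inequality follows.

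Now let $\rho(y)$ be the least value of $\mathrm{cl}(e)$ over all ways of writing $y=zez'$ with $e$ idempotent. Then
$$\rho(y)\le d,\qquad \rho(yy')\le\min\{\rho(y),\rho(y')\},$$
and by the first claim $\rho(e)=\mathrm{cl}(e)$ for idempotent $e$. By the second claim, either $x^\sharp$ is a power of $x$, or $\rho(x^\sharp)<\rho(x)$.

Induction on terms now gives each matrix $y$ in the closure a term of nesting depth at most $d-\rho(y)$. ∎

A nondeterministic procedure can guess and evaluate such a term while storing one running product for each nesting level. It uses space $O(d^3)$, and it accepts if the entry $(\{q_0\},Q_f)$ is zero. By Savitch's theorem, the problem is in EXPSPACE.

### 5.2 Lower bound

We reduce from the complement of exponential corridor tiling, which is EXPSPACE-complete [20]. An instance gives tiles, horizontal and vertical constraints, a first and a last tile, and $n\ge2$ in unary. It asks for a tiling of width $2^n$ and arbitrary height.

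Write a candidate tiling row by row as a word $w$. Each cell consists of an $n$-bit column address, least significant bit first, followed by a tile. An all-ones address ends a row.

Inputs have the form $\#^\ell w$. Outputs on the padding $\#^\ell$ are ignored. On $w$, the output either marks some positions or announces a residue modulo $n$ at the last position. A deterministic automaton of polynomial size accepts in the following four situations.

1. The input is malformed, its first address is not zero, its last address is not all ones, its first or last tile is wrong, or it violates a horizontal constraint.
2. Exactly one address bit is marked, and the corresponding bit of the next cell is not that of the address incremented modulo $2^n$.
3. Exactly two tiles are marked. They lie in consecutive rows, violate the vertical constraint, and have addresses that agree at bit $\ell\bmod n$.
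4. The output announces $\ell\bmod n$.

Situations 1 and 4 ensure that every input has an admissible output.

Suppose there is no tiling. Then every input outside situation 1 has an incorrect increment or a pair of vertically adjacent cells violating the constraint. For fixed $n$, marking the leftmost such error is first-order. This marking is accepted for every $\ell$.

Suppose instead that $w$ encodes a tiling. By (F1)–(F3), an FO relabelling produces the same output on $w$ for all large $\ell$. That output must be accepted for every residue of $\ell$. Situations 1 and 2 do not apply, and situation 4 fails for some residue. So situation 3 holds for all residues. The two marked cells then have equal addresses and violate the vertical constraint, a contradiction.

This completes the proof of Theorem 1.

## 6 Adding two-way moves

In this section words are finite and inputs are nonempty. A *nondeterministic MSO transduction* $\tau$ uses a fixed number of copies of the input and some free set variables, called parameters. For each valuation of the parameters that satisfies a domain formula, MSO formulas select pairs (position, copy), label them over $\Gamma$, and order them linearly. This gives an output word. The *origin* of an output position is its first component.

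An *FO transduction* has no parameters and uses only FO formulas. It *uniformises $\tau$ with origins* if, whenever $\tau$ has an output on $u$, it produces one of these outputs with the same origins.

*Proof of Theorem 2(1).* We use the local descriptions of origins from [2]. Given an output and an input position $i$, define the *view* $v_i$ as follows:

- keep the output letters with origin $i$;
- replace each maximal interval with origins smaller than $i$ by the symbol $\triangleleft$;
- replace each maximal interval with origins greater than $i$ by the symbol $\triangleright$.

The views of $\tau$ have bounded length. Indeed, the successor relation of the output is defined by MSO formulas of some rank $r$. Consider two successor pairs $(x,y)$ and $(x',y')$ that go from an origin at most $i$ to an origin greater than $i$. Suppose $x$ and $x'$ lie in the same copy, and the input prefix up to $i$, with its parameters, has the same rank-$r$ type when marked at $x$ or at $x'$. By compositionality of MSO, $(x',y)$ is also a successor pair, so $x=x'$. The number of such pairs therefore has a computable bound. This bounds the number of intervals in a view.

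Let $B$ be the finite set of possible views. For a fixed $b\in B$, the statement "$v_i=b$" is expressed by first-order quantification over the ends of the intervals, using the formulas of the transduction. Hence
$$R_\tau=\{(u,v_1\cdots v_{|u|})\mid v_1,\ldots,v_{|u|}\text{ are the views of an output of $\tau$ on }u\}$$
is an effectively regular relation.

Suppose an FO transduction uniformises $\tau$ with origins. By the same observation, its views form an FO relabelling that uniformises $R_\tau$. Where a view is undefined or outside $B$, use a default letter.

Conversely, let an FO relabelling $f$ uniformise $R_\tau$, and write $f(u)=v_1\cdots v_n$. The output positions with origin $i$ are the $\Gamma$-letters of $v_i$, in their given order. It remains to compare positions with different origins.

The maximal $\triangleright$-free factors of $v_i$ correspond, in order, to the symbols $\triangleleft$ of $v_{i+1}$. So $v_i$ determines an order-preserving map from the ranks of its own symbols $\triangleleft$ to the ranks of those in $v_{i+1}$.

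Take an output position $x$ with origin $i$, and let $j>i$. Start with the rank of the factor of $v_i$ that contains $x$, and apply the maps of $v_{i+1},\ldots,v_{j-1}$. The result identifies the symbol $\triangleleft$ of $v_j$ that stands for the interval containing $x$. This locates $x$ relative to every position with origin $j$.

Send unused ranks to an extra top element. The maps then belong to the monoid of order-preserving maps of a fixed finite chain, which is aperiodic. Their product over an interval is thus FO-definable [14, 18], and so is the output order.

As domain formula, take the assertion that this order is linear. On $\mathrm{dom}(R_\tau)$, the resulting FO transduction reconstructs the chosen output of $\tau$ with its origins.

Theorem 1 now gives decidability. The constructions of [4] and [5] turn the FO transduction into an aperiodic two-way transducer and an SDRTE. ∎

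*Proof of Theorem 2(2).* Let $h_1,h_2\colon I^*\to\{0,1\}^*$ be an instance of Post's correspondence problem, and let $a\notin I$. On an input $wa^n$ with $w\in I^+$, allow the following outputs:

- if $n$ is even, the word $h_1(w)$;
- if $n$ is odd, every word different from $h_2(w)$.

A nondeterministic one-way transducer recognises this relation. It guesses the parity of $n$, and in the odd case it guesses a mismatch or a difference in length.

If the instance has no solution, then $wa^n\mapsto h_1(w)$ is an FO uniformiser.

If $w$ is a solution, every uniformiser maps $wa^n$ to $h_1(w)$ exactly when $n$ is even. The inverse image of a single word under an FO transduction is an FO language, so (F2) rules out an FO uniformiser. ∎

## 7 Uniformisations with star-free graphs

A *star-free uniformisation* of $R\subseteq(A\times B)^+$ is a star-free language $U\subseteq R$ that contains exactly one pair $(u,v)$ for each $u\in\mathrm{dom}(R)$. This is weaker than having an FO relabelling. For instance, $a^n\mapsto 0101\cdots$ has a star-free graph but is not an FO relabelling.

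The difference is that a star-free graph can use the output to count. Different outputs can then reveal different parts of the input, and uniqueness becomes a matching problem.

### 7.1 From matchings to uniformisations

A *face* is a nonempty word over $\{0,1,?\}$ with at most one $?$. It *covers* the bit strings obtained by replacing $?$ with a bit. A face is thus a vertex or an edge of a hypercube.

Let $E$ be a regular set of faces such that every nonempty bit string is covered by some face of $E$. A *matching* is a subset of $E$ that covers every nonempty bit string exactly once.

Define a regular relation $R_E$ as follows. The input $a^{n_1}b\cdots a^{n_m}b$ represents the bit string $z$ with $z_i=n_i\bmod2$. There is one admissible output for each face $e\in E$ covering $z$. On the $i$th block, this output is

- the word $?^{\,n_i+1}$, if $e_i={?}$;
- the alternating word $0101\cdots$ of length $n_i+1$, otherwise.

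In both cases, the output letter on the $i$th $b$ is $e_i$.

**Lemma 16.** *If $E$ has a star-free matching, then $R_E$ has a star-free uniformisation. If $R_E$ has a star-free uniformisation, then $E$ has a matching.*

*Proof.* Given a star-free matching, keep the pairs whose face belongs to it. The shape of each output block is a local condition, and the face is read on the letters $b$. So this uniformisation is first-order.

Conversely, let $U$ be a star-free uniformisation. Choose an even $k$ such that $(a,?)^k$ and $(a,?)^{k+1}$ are syntactically equivalent for $U$. For a bit string $z$, let $e(z)$ be the face that $U$ selects on the input
$$a^{k+z_1}b\cdots a^{k+z_m}b.$$

Suppose $e(z)$ has $?$ at position $i$, and let $z'$ be $z$ with bit $i$ flipped. Adding or removing one letter $(a,?)$ in the $i$th block gives another pair in $U$. By uniqueness, $e(z')=e(z)$. Hence the faces $e(z)$ form a matching. ∎

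### 7.2 From Turing machines to matchings

*Proof of Theorem 3.* Consider deterministic Turing machines started on a blank one-way infinite tape in a non-halting state. They never move left of the first cell, and they may halt with the answer *yes* or *no*.

The machines that answer *yes* and those that answer *no* are recursively inseparable. By Lemma 16, it therefore suffices to construct from a machine $M$ a set $E$ with two properties:

- if $M$ answers *yes*, then $E$ has a star-free matching;
- if $M$ answers *no*, then $E$ has no matching.

**Simulating $M$ by single bit flips.** Encode a tape cell, including the state if the head is there, by $c$ bits. The blank cell is $0^c$. Read a bit string $z$ as a mode bit followed by groups of $2c$ bits, ignoring an incomplete last group. The two halves of the groups form two tracks $x$ and $y$.

Define a partial function $s$, which flips exactly one bit.

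- In mode 0, $s$ is defined only if $x$ encodes a configuration with a successor $x'$ on the same tape. If $y\ne x'$, flip the first bit of $y$ that differs from $x'$. Otherwise, flip the mode.
- In mode 1, if $x\ne y$, flip the first bit of $x$ that differs from $y$. Otherwise, flip the mode.

The graph of $s$ is a regular relation.

The *starts* are the strings $w_00^j$ with $j\ge0$, where $w_0$ consists of mode 0 and the initial cell on both tracks. There is at most one start of each length. Iterating $s$ from a start simulates $M$ on a finite tape.

Call a string *free* if its mode is 0 and its track $x$ encodes a configuration that has answered *yes* or is about to leave the right end of the tape. The function $s$ is undefined on free strings.

**The faces.** Let $\pi(z)$ be the parity of the number of ones in $z$. By prefixing one bit, define
$$\mathrm{out}(z)=\pi(z)\,z,\qquad \mathrm{in}(z)=(1-\pi(z))\,z.$$
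Every nonempty bit string has exactly one of these two forms.

The strings $\mathrm{in}(z)$ and $\mathrm{out}(z)$ differ in one bit. So do $\mathrm{out}(z)$ and $\mathrm{in}(s(z))$, because $s$ changes the parity. Let $E$ consist of:

- the *default edge* $\{\mathrm{in}(z),\mathrm{out}(z)\}$, for every $z$ that is not a start;
- the *forward edge* $\{\mathrm{out}(z),\mathrm{in}(s(z))\}$, whenever $s(z)$ is defined;
- the vertex $\mathrm{in}(z)$, for every start $z$;
- the vertex $\mathrm{out}(z)$, for every free $z$.

This set is effectively regular. It covers every nonempty bit string, since a start either is free or has an image under $s$.

**If $M$ answers *yes*.** The orbit $z^0,\ldots,z^r$ of every start ends at a free string. It has no repetition, because $s$ is a function and the orbit terminates.

For each such orbit, take the vertex $\mathrm{in}(z^0)$, the forward edges of $z^0,\ldots,z^{r-1}$, and the vertex $\mathrm{out}(z^r)$. For every other $z$, take the default edge. This is a matching.

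Since $M$ uses finitely many cells, all sufficiently long starts have the same orbit up to trailing zeros. The union $O$ of the orbits is therefore a finite union of languages of the forms $\{w\}$ and $w0^*$. The same holds for the set of selected faces that are not default edges. The selected default edges form the language $?\cdot(\{0,1\}^*\setminus O)$. So the matching is star-free.

**If $M$ answers *no*.** The orbit $z^0,\ldots,z^r$ of a sufficiently long start ends at a string that is not free and has no image under $s$.

Suppose a matching exists. We show by induction that it does not use a default edge of any $z^j$. The start $z^0$ has none. Let $j<r$, and assume the claim for $j$. The string $z^j$ is not free, so $\mathrm{out}(z^j)$ must be covered by its forward edge. That edge also covers $\mathrm{in}(z^{j+1})$, which excludes the default edge of $z^{j+1}$.

No face is then left to cover $\mathrm{out}(z^r)$, a contradiction. ∎

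## 8 Conclusion

Whether a regular specification has an aperiodic implementation is decided by a finite saturation. When it has none, the algorithm produces a term, built from letters by concatenation and iteration, that describes inputs on which every first-order implementation fails. Theorems 2(2) and 3 mark two limits of this result.

Two questions are not settled here. The first is Church's problem for first-order strategies, where each output may depend only on the input read so far. Our construction chooses its behaviour on a block after learning the class of that block, so it does not apply.

The second concerns finite-valued transducers without origin information. Their sequential uniformisation problem is decidable in the one-way case [8], and our undecidability proof uses infinitely many outputs for a single input. For two-way transducers, this question includes the origin-free definability problem raised in [5], which this paper does not address.
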